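\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Multiplication operators with degenerate symbols]{Multiplication operators with degenerate symbols on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain and $f$ a tuple of functions holomorphic near $\Ob$. For $f$ of rank $n$, Tikaradze described the commutant of $\{T_f,T_f^*\}$ on $A^2(\Omega)$ as a convolution algebra. We obtain this description in any rank, under a second order condition at finitely many boundary points near which $\partial\Omega$ is real analytic. On a real analytic domain the condition holds for an open dense set of single functions. For all rational symbols of rank at least $n-1$ on the ball, we show that the dimension of the commutant is the order of the symmetry group of $f$. Two examples show that the description fails for unrestricted symbols.
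\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$, $n\geq2$, be a bounded pseudoconvex domain with smooth boundary, and let $A^2(\Omega)$ be its Bergman space. A tuple $f=(f_1,\dots,f_m)$ of functions holomorphic near $\Ob$ acts on $A^2(\Omega)$ by the multiplication operators $T_f=\{T_{f_1},\dots,T_{f_m}\}$. We write $\V(f)$ for the von Neumann algebra of bounded operators commuting with $T_f$ and $T_f^*$. Its projections correspond to the reducing subspaces of $T_f$. The rank of $f$ is the maximal rank of $df$.

The problem studied here is whether $\V(f)$ is accounted for by the holomorphic symmetries of $f$, possibly multivalued.

For a finite Blaschke product on the disc, Douglas, Sun and Zheng \cite{DSZ} proved that $\dim\V(f)$ is the number of components of the curve $f(z)=f(\zeta)$. Tikaradze \cite[Theorem 6.1]{Ti} extended this to $n$-tuples of rank $n$ on $\Omega$. Under two auxiliary assumptions he identified $\V(f)$ with a convolution algebra $\mathcal A(W_f)$, where $W_f$ is a part of the set $f(z)=f(\zeta)$. Huang and Zheng \cite[Theorem 1.3]{HZ} described $\V(f)$ without those assumptions, still in rank $n$. These proofs depend on the finiteness of the generic fibre of $f$, so they do not apply to a single function of several variables. In smaller rank the results known to us concern special symbols, such as monomials \cite{LZ} and binomials $\alpha z^k+\beta w^l$ on the bidisc \cite{DH,WDH}.

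We extend Tikaradze's theorem to symbols of arbitrary rank. Suppose that a level set of some polynomial in $f$ meets $\Ob$ in just $q\geq 1$ points, near which $\partial\Omega$ is real analytic. Suppose also that at each of them the real Hessian of a defining function along the level set is positive, with simple spectrum relative to the Levi form (Assumption \ref{simple}). Then
$$\V(f)\cong\mathcal A(W_f),\qquad \dim\V(f)\leq 2^{n-1}q$$
(Theorem \ref{main}), and the bound can be attained. If $\partial\Omega$ is real analytic, the assumption holds for an open dense set of symbols, already for $m=1$ (Proposition \ref{generic}).

In rank $n-1$ we also treat degenerate contacts. This settles the problem for rational symbols of rank at least $n-1$ on the ball $\Ball_n$: the dimension of $\V(f)$ is the order of the group $G_f$ of automorphisms preserving $f$, and $\V(f)\cong\C[G_f]$ when $G_f$ is finite (Theorem \ref{ball}). In particular, multiplication by a rational function without poles on $\overline{\Ball}_2$ is irreducible on $A^2(\Ball_2)$ exactly when the function has no symmetry.

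One would like to have $\V(f)\cong\mathcal A(W_f)$ whenever $f$ has finitely many symmetries. This is false, both for a coordinate function on a real analytic strongly pseudoconvex domain in $\C^2$ and for a polynomial on $\Ball_{16}$ (Theorem \ref{examples}). We do not know whether real analyticity can be dropped from Assumption \ref{simple}, or rationality from Theorem \ref{ball}.

The method is as follows. An element of $\V(f)$ acts on the Bergman spaces of the fibres of $f$. We determine this action where the fibres shrink to points, and then continue the result analytically to all of $\Omega$.

\section{Localization of the Bergman space}

We identify $g\in A^2(\Omega)$ with the form $g\,dz_1\wedge\dots\wedge dz_n$, so that norms may be computed in any holomorphic coordinates. For a map $\sigma$ with Jacobian determinant $J_\sigma$ we put $\sigma^*g=(g\circ\sigma)J_\sigma$. For $E\subset\C^m$ let $\Omega_E=\Omega\cap f^{-1}(E)$. The letter $\rho$ denotes a defining function of $\Omega$, taken real analytic near points where $\partial\Omega$ is so.

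The argument for the first lemma is taken from \cite{GH} and \cite{Ti}.

\begin{lemma}\label{measure}
For $S\in\V(f)$, $g,h\in A^2(\Omega)$ and a Borel set $E\subset\C^m$,
$$\int_{\Omega_E}Sg\,\bar h=\int_{\Omega_E}g\,\overline{S^*h},\qquad \int_{\Omega_E}|Sg|^2\leq\|S\|^2\int_{\Omega_E}|g|^2 .$$
\end{lemma}

\begin{proof}
We have $\langle P(f)Sg,Q(f)h\rangle=\langle P(f)g,Q(f)S^*h\rangle$ for all polynomials $P,Q$. The Stone--Weierstrass theorem gives the equality. By this equality, the difference of the two sides of the inequality is $\int_{\Omega_E}|Rg|^2$, where $R=(\|S\|^2-S^*S)^{1/2}\in\V(f)$.
\end{proof}

Suppose that $f^{-1}(y_0)\cap\Ob=\{p_1,\dots,p_q\}$ and that $df$ has rank $m$ at each $p_j$. Near $p_j$ choose coordinates $(y,w)$ with $y=f$ and $w\in\C^{d}$, $d=n-m$. If $B$ is a small ball about $y_0$, then $\Omega_B$ is the disjoint union of open sets
$$C_j=\{(y,w): y\in B,\ w\in X_j(y)\},\qquad 1\leq j\leq q,$$
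where $C_j$ is close to $p_j$. We call them \emph{caps}. The fibres $X_j(y)$ may be empty.

\begin{prop}\label{fibre}
Suppose that polynomials are dense in every $A^2(X_j(y))$. After $B$ is shrunk, each $S\in\V(f)$ determines, for almost all $y\in B$, operators $S^{ij}_y:A^2(X_j(y))\to A^2(X_i(y))$ with the following properties.
\begin{itemize}
\item[(1)] $\|S^{ij}_y\|\leq\|S\|$ and $(S_y^{ij})^*=(S^*)^{ji}_y$.
\item[(2)] For a polynomial $g(w)$ there is $S^{ij}g\in A^2(C_i)$ whose restriction to $X_i(y)$ is $S^{ij}_yg$ for almost all $y$.
\item[(3)] For $g\in A^2(\Omega)$ and almost all $y$, $(Sg)|_{X_i(y)}=\sum_jS_y^{ij}(g|_{X_j(y)})$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B'$ be a smaller concentric ball of radius $r$. Let $\chi\in C_c^\infty(B)$ equal $1$ near $\overline{B'}$, and put $\psi=\max(|f-y_0|-r,0)$. For $g\in A^2(\Omega_B)$, H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} gives solutions of $\bar\partial u_k=g\,\bar\partial(\chi\circ f)$ on $\Omega$ with
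$$\int_\Omega|u_k|^2e^{-k\psi}\leq C\int_\Omega|g\,\bar\partial(\chi\circ f)|^2e^{-k\psi}\longrightarrow0 .$$
So $g_k=(\chi\circ f)g-u_k\in A^2(\Omega)$ tends to $g$ in $A^2(\Omega_{B'})$. By Lemma \ref{measure}, $Sg=\lim Sg_k$ is well defined in $A^2(\Omega_{B'})$, and that lemma remains true for $g,h\in A^2(\Omega_B)$ and $E\subset B'$.

Take a polynomial $g(w)$ on $C_j$, extend it by zero to the other caps, and let $S^{ij}g$ be the restriction of $Sg$ to $C_i$. Since $E$ is arbitrary, both relations of Lemma \ref{measure} hold on almost every fibre, simultaneously for all polynomials with coefficients in $\mathbb Q(i)$. By density this defines $S_y^{ij}$ and proves (1) and (2). For (3), apply the fibrewise inequality to the difference of $g$ and a $q$-tuple of such polynomials.
\end{proof}

\section{Correspondences and convolution algebras}

\begin{defin}
A \emph{correspondence of $f$} is an irreducible $n$-dimensional analytic subset $W$ of $\Omega\times\Omega$, contained in $\{f(z)=f(\zeta)\}$, both of whose projections to $\Omega$ are proper. Its \emph{degree} is the degree of the first projection. The union of all correspondences of $f$ is denoted by $W_f$.
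\end{defin}

Both projections are finite branched coverings. Off a proper analytic subset of $\Omega$, the set $W$ is locally a union of graphs of maps $\sigma$, its branches. Put $E_Wg=\sum_\sigma\sigma^*g$. The Cauchy--Schwarz inequality and a change of variables bound $\|E_Wg\|^2$ by $\|g\|^2$ times the product of the two degrees. Square integrable holomorphic functions extend across analytic sets, so $E_W$ is a bounded operator on $A^2(\Omega)$. It commutes with $T_f$. Writing $\langle E_Wg,h\rangle$ as an integral over $W$ gives $E_W^*=E_{W^t}$, where $W^t$ is the transpose of $W$. Hence $E_W\in\V(f)$. These are the operators used in \cite{DSZ,Ti,HZ}.

\begin{lemma}\label{indep}
Let $\sigma_1,\dots,\sigma_N$ be distinct formal maps at $z_0$ with values in $\C^n$. If $b_a$ are formal power series and $\sum_a b_a\,(g\circ\sigma_a)=0$ for all polynomials $g$, then all $b_a$ vanish. In particular, the operators $E_W$ are linearly independent.
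\end{lemma}

\begin{proof}
Choose a linear function $\ell$ for which the series $\ell\circ\sigma_a$ are distinct. Take $g=1,\ell,\dots,\ell^{N-1}$ and use the Vandermonde determinant.
\end{proof}

Suppose that $f$ has finitely many correspondences. Following \cite{Ti}, let $\mathcal A(W_f)$ be the space of locally constant functions on the regular part of $W_f$, with the operations defined at generic points by
$$(c\star c')(z,\zeta)=\sum_u c(z,u)c'(u,\zeta),\qquad c^*(z,\zeta)=\overline{c(\zeta,z)} .$$
This is an algebra, since a composite of two correspondences is a finite union of correspondences. An element $c$ takes one value $c_W$ on each $W$, and $c\mapsto\sum c_WE_W$ is an injective $*$-homomorphism $\mathcal A(W_f)\to\V(f)$. We say that $\V(f)$ is \emph{geometric} if $f$ has finitely many correspondences and this map is onto.

The next proposition reduces this property to a formal statement at one point.

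\begin{defin}
An \emph{expansion of length $N$} of a bounded operator $S$ at $z_0\in\Omega$ is an identity of Taylor series at $z_0$,
$$Sg=\sum_{a=1}^Nc_a\sigma_a^*g\qquad\text{for all } g\in A^2(\Omega),$$
where the $c_a$ are nonzero constants and the $\sigma_a$ are distinct invertible formal maps with $\sigma_a(z_0)\in\Omega$. It is \emph{symmetric} if, for each $a$, the operator $S^*$ has an expansion at $\sigma_a(z_0)$ in which $\sigma_a^{-1}$ occurs.
\end{defin}

\begin{prop}\label{global}
If every $S\in\V(f)$ has a symmetric expansion of length at most $N_0$ at some point, then $\V(f)$ is geometric, and the degrees of the correspondences of $f$ add up to at most $N_0$.
\end{prop}

\begin{proof}
Let $S$ have an expansion of length $N$ at $z_0$. If $N=0$ then $S=0$, so let $N\geq1$. For polynomials $g_a$ and $h_b\in A^2(\Omega)$, the minors of order $N+1$ of $[S(g_ah_b)]$ have zero Taylor series at $z_0$, so they vanish on $\Omega$. Thus for every $z\in\Omega$ the functionals $h\mapsto S(gh)(z)$, with $g$ a polynomial, form a space $\mathcal K_z$ of dimension at most $N$. It is invariant under composition with $T_u$ for each linear function $u$.

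With $\ell$ as in Lemma \ref{indep}, put
$$M=[S(\ell^{a+b})],\qquad M_u=[S(u\ell^{a+b})],\qquad 0\leq a,b<N .$$
Factoring these through the Vandermonde matrix at $z_0$ shows that $\det M\not\equiv0$ and that
\begin{equation}\label{charpoly}
P_u(z,X):=\det(X-M_uM^{-1})=\prod_a(X-u\circ\sigma_a)\quad\text{at }z_0 .
\end{equation}
Where $\det M(z)\neq0$, the matrix $M_uM^{-1}$ represents the action of $T_u$ on $\mathcal K_z$. Its eigenvalues are bounded by $\|T_u\|$, so the coefficients of $P_u$ extend to bounded holomorphic functions on $\Omega$. A formal root of a monic polynomial with convergent coefficients converges (for instance by \cite{Ar}). Hence the $\sigma_a$ converge.

Consider the analytic set
$$\{(z,\zeta)\in\Omega\times\C^n: P_u(z,u(\zeta))=0\text{ for all linear }u\}.$$
It is finite and proper over $\Omega$, and near $z_0$ it is the union of the graphs of the $\sigma_a$. Let $Y$ be the union of its $n$-dimensional components. Each of them covers $\Omega$, so it contains one of these graphs.

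We claim that $Y\subset\Omega\times\Omega$. If $(z,\zeta)\in Y$ and $\det M(z)\neq0$, then $\zeta$ is a joint eigenvalue of the coordinate multiplications on $\mathcal K_z$. So a nonzero functional annihilates $\sum_k(T_{z_k}-\zeta_k)A^2(\Omega)$. For $\zeta\notin\Ob$ this sum is all of $A^2(\Omega)$ by Skoda's division theorem \cite[Th\'eor\`eme 1]{Sk}. Therefore $Y\subset\Omega\times\Ob$. By \cite{DF} there is $\psi\in C(\Ob)$ which is negative and plurisubharmonic in $\Omega$ and zero on $\partial\Omega$. The function $z\mapsto\max\{\psi(\zeta):(z,\zeta)\in Y\}$ is continuous. Off a thin set the branches of $Y$ are locally biholomorphic, hence take values in $\Omega$, and there the function is negative and plurisubharmonic. It is then plurisubharmonic on $\Omega$, and negative by the maximum principle. This proves the claim.

Now let the expansion be symmetric, and let $W$ be the component of $Y$ containing the graph of $\sigma_a$. The same construction for $S^*$ gives an irreducible analytic subset of $\Omega\times\Omega$, proper over the first factor, which contains the graph of $\sigma_a^{-1}$. It must be $W^t$, so both projections of $W$ are proper. The relation $ST_f=T_fS$ and Lemma \ref{indep} give $f\circ\sigma_a=f$, so $W$ is a correspondence of $f$. Continuing the expansion along loops and using Lemma \ref{indep} again, we see that branches of the same $W$ have the same coefficient. Thus $S$ is a linear combination of operators $E_W$ of total degree $N$.

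Finally, apply this to the sum of any finitely many distinct operators $E_W$. By linear independence their total degree is at most $N_0$.
\end{proof}

\section{Some algebra related to an ellipsoid}

Call $\lambda\in\mathbb R^d$ \emph{simple} if $0<\lambda_1<\dots<\lambda_d<1$. For such $\lambda$ put
$$Q=Q_\lambda(w)=\sum_{a=1}^d\big(|w_a|^2+\lambda_a\re w_a^2\big),\qquad (g,h)=\int_{\C^d}g\bar h\,e^{-Q}\,dV,$$
where $g,h\in\mathcal P=\C[w_1,\dots,w_d]$. Let $\mathcal D$ be the Weyl algebra, filtered by the \emph{total degree} in the $w_a$ and $\partial_a$. Integration by parts gives
$$w_a^*=\partial_a-\lambda_aw_a,\qquad \partial_a^*=(1-\lambda_a^2)w_a+\lambda_a\partial_a .$$
So taking adjoints preserves $\mathcal D$ and its filtration. Moreover, for each polynomial $\pi(w,\bar w)$ there is $D_\pi\in\mathcal D$, of total degree at most $\deg\pi$, with $\int\pi g\bar he^{-Q}=(D_\pi g,h)$. The map $\pi\mapsto D_\pi$ is injective and $D_\pi^*=D_{\bar\pi}$. For a polynomial vector field $V=\sum V_a\partial_a$ let $L_Vg=\sum\partial_a(V_ag)$. Then $L_V=D_{VQ}$.

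Let $\mathcal G=\{\pm1\}^d$ act on $\C^d$ by changes of signs. The pullbacks $\gamma^*$, $\gamma\in\mathcal G$, are self-adjoint involutions of $\mathcal P$, and they are linearly independent over $\mathcal D$.

We need two simple vectors $\lambda,\lambda'$, depending real analytically on a parameter $x$ in an interval. We assume that each $\lambda_a-\lambda'_b$ vanishes identically or nowhere. A prime refers to $\lambda'$. An \emph{operator of degree $k$} is a linear map of $\mathcal P$ which raises the degrees of homogeneous polynomials by $k$, and whose matrix entries are distributions in $x$. Below, these entries are only added in finite number and multiplied by real analytic functions. All arguments are local in $x$.

Put $H_a=w_a\partial_a+\frac12$ and $H=\sum H_a$. The adjoint of $H$ is
$$H_\lambda^*=\sum_a\big(\lambda_a\partial_a^2+(1-2\lambda_a^2)H_a-\lambda_a(1-\lambda_a^2)w_a^2\big).$$
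Let $\g\subset\mathcal D\oplus\mathcal D$ be the Lie algebra generated by $\mathbf H=(H,H)$ and $\mathbf H^*=(H^*_\lambda,H^*_{\lambda'})$. It acts on operators by $(X,X')\cdot A=XA-AX'$.

For each value $\mu$ occurring in $\lambda$ or $\lambda'$, consider the pairs $(w_a^2,w_b^2)$, $(H_a,H_b)$, $(\partial_a^2,\partial_b^2)$ with $\lambda_a=\lambda_b'=\mu$. If there is no such $a$, or no such $b$, we put $0$ in that place. These pairs span a copy of $\mathfrak{sl}_2$, and \emph{$\g$ is the direct sum of these copies}. Indeed, $\operatorname{ad}\mathbf H$ separates the three kinds of terms in $\mathbf H^*$. The middle term then separates the different $\mu$ in the other two, because the numbers $1-2\mu^2$ are distinct and $\mu(1-\mu^2)\neq0$.

In particular $\g$ does not depend on $x$, and $\g=[\g,\g]$. So every element of $\g$ is a combination, with real analytic coefficients, of brackets of length at least two in $\mathbf H,\mathbf H^*$. This has the following consequence. Let $\mathcal N$ be a space of operators stable under $\g$ and under multiplication by real analytic functions of $x$. Then
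\begin{equation}\label{perfect}
\mathbf H\cdot A\equiv kA,\quad \mathbf H^*\cdot A\equiv-kA\pmod{\mathcal N}\quad\Longrightarrow\quad\g\cdot A\subset\mathcal N .
\end{equation}

\begin{lemma}\label{homog}
Let $A,A'$ have degree $k\geq0$ and satisfy $(Ag,h)=(g,A'h)'$. Then $A=A'=0$, unless $k=0$ and $\lambda=\lambda'$. In that case $A=\sum c_\gamma\gamma^*$ and $A'=\sum\bar c_\gamma\gamma^*$ for some distributions $c_\gamma$.
\end{lemma}

\begin{proof}
We have $\mathbf H\cdot A=kA$. Taking adjoints in $[H,A']=kA'$ gives $\mathbf H^*\cdot A=-kA$. By \eqref{perfect}, $\g\cdot A=0$, and in particular $kA=0$. If $\lambda\neq\lambda'$, some $(w_a^2,0)$ lies in $\g$, so $A=0$. If $\lambda=\lambda'$, then $A$ commutes with all $H_a$ and $w_a^2$. It is then diagonal on monomials, with entries depending only on the parities of the exponents. In all cases $A$ determines $A'$.
\end{proof}

\begin{lemma}\label{inhomog}
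Let $\lambda=\lambda'$, and let $A,A'$ have degree $k\geq1$. Suppose that
$$(Ag,h)-(g,A'h)=\sum_{\gamma\in\mathcal G}\int\pi_\gamma\,\gamma^*g\,\bar h\,e^{-Q},$$
where the $\pi_\gamma(w,\bar w)$ are polynomials of degree at most $k+2$, real analytic in $x$. Then no $\pi_\gamma$ has a constant term.

Suppose in addition that $\pi_\gamma=c_\gamma r_\gamma$ for $\gamma$ in a subset $\mathcal G_0$, and $\pi_\gamma=0$ otherwise. Here $c_\gamma(x)$ is real analytic and nowhere zero, and $r_\gamma$ is real and homogeneous of degree $k+2$. Then there are holomorphic vector fields $U_\gamma$, with coefficients homogeneous of degree $k+1$ in $w$ and real analytic in $x$, such that
$$A=\sum_{\mathcal G_0}c_\gamma L_{U_\gamma}\gamma^*,\qquad A'=-\sum_{\mathcal G_0}\bar c_\gamma\gamma^*L_{U_\gamma},\qquad 2\re(U_\gamma Q)=r_\gamma .$$
\end{lemma}

\begin{proof}
The operator $\tilde A=A-\sum D_{\pi_\gamma}\gamma^*$ has adjoint $A'$, so $\mathbf H^*\cdot\tilde A=-k\tilde A$. Apply \eqref{perfect} with $\mathcal N$ the space of real analytic families in $\bigoplus\mathcal D\gamma^*$. It gives $kA=\mathbf H\cdot A\in\mathcal N$. We may therefore write $A=\sum A_\gamma\gamma^*$ and $\tilde A=\sum\tilde A_\gamma\gamma^*$, with $A_\gamma,\tilde A_\gamma\in\mathcal D$ real analytic in $x$. Since $\gamma^*$ commutes with $\g$,
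$$A_\gamma-\tilde A_\gamma=D_{\pi_\gamma},\qquad[H,A_\gamma]=kA_\gamma,\qquad[H_\lambda^*,\tilde A_\gamma]=-k\tilde A_\gamma .$$

Fix $x$. If $A_\gamma$ had total degree greater than $k+2$, it would have the same leading symbol as $\tilde A_\gamma$. This symbol, a nonconstant polynomial on $\C^{2d}$, would be an eigenvector of both generators of $\g=\mathfrak{sl}_2^{\,d}$, hence an invariant. That is impossible, because $SL_2^d$ has a dense orbit in $(\C^2)^d$. So $A_\gamma$ and $\tilde A_\gamma^*$ have total degree at most $k+2$. Both raise degrees by $k$, so they are differential operators of order at most one:
$$A_\gamma=L_V+\alpha,\qquad\tilde A_\gamma^*=L_{V'}+\alpha',\qquad \pi_\gamma=VQ-\overline{V'Q}+\alpha-\overline{\alpha'} .$$
Here $V,V'$ are homogeneous of degree $k+1$, and $\alpha,\alpha'$ are holomorphic and homogeneous of degree $k$. This proves the first assertion.

Under the additional hypothesis $\alpha=\overline{\alpha'}$, so both vanish. By Lemma \ref{homog}, an equality $V_1Q=\overline{V_2Q}$ for fields of degree $k+1$ forces $V_1=V_2=0$. This disposes of $\gamma\notin\mathcal G_0$. For $\gamma\in\mathcal G_0$ put $U=V/c_\gamma$ and $U'=V'/\bar c_\gamma$. Since $UQ-\overline{U'Q}=r_\gamma$ is real, so is $(U+U')Q$. Hence $U'=-U$. It remains to note that $A'=\sum\gamma^*\tilde A_\gamma^*$.
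\end{proof}

\section{Commutants near a simple value}

Let $\varphi$ be one function holomorphic near $\Ob$, and let $d=n-1$.

\begin{defin}
A point $p\in\partial\Omega$ is \emph{simple} for $\varphi$ if $\partial\Omega$ is real analytic near $p$, $d\varphi(p)\neq0$, and the hypersurface $\{\varphi=\varphi(p)\}$ has holomorphic coordinates $w$, centred at $p$, in which $\rho=Q_\lambda(w)+O(|w|^3)$ with $\lambda$ simple. A value $y_0\in\varphi(\Ob)$ is \emph{simple} if all points of $\varphi^{-1}(y_0)\cap\Ob$ are simple.
\end{defin}

These points are isolated, so their number $q$ is finite.

\begin{assumption}\label{simple}
Some polynomial $\varphi$ in $f_1,\dots,f_m$ has a simple value.
\end{assumption}

The aim of this section is the following result.

\begin{prop}\label{local}
If $\varphi$ has a simple value, attained at $q$ points of $\Ob$, then every $S\in\V(\varphi)$ has a symmetric expansion of length at most $2^{n-1}q$.
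\end{prop}

We first normalize the caps over $y_0$. Near $p_j$ the function $\rho(y,\cdot)$ is strictly convex. So the fibres are convex, polynomials are dense in their Bergman spaces, and Proposition \ref{fibre} applies. The function $\min_w\rho(y,w)$ is real analytic, with nonzero differential at $y_0$. Hence $\varphi(C_j)$ is one side of a real analytic arc, and $C_j$ is connected.

If $\varphi(C_i)\neq\varphi(C_j)$, then one of these sets, say the first, contains an open set missing the other. In that case $S^{ij}g$ vanishes on an open subset of $C_i$. So $S^{ij}=0$ for all $S$, and $S^{ji}=0$ by taking adjoints. We may thus discard the caps with $\varphi(C_j)\neq\varphi(C_1)$.

Change the coordinate $y=x+it$ conformally so that $y_0=0$ and $\varphi(C_1)$ becomes $B^+=B\cap\{t>0\}$. For real $y$, the minimum point of $\rho(y,\cdot)$ is real analytic in $y$. So is a linear map bringing the Hessian at that point to the form $Q_\lambda$, because the $\lambda_a$ are distinct and nonzero. Extend both holomorphically in $y$ and use them to make an affine change of $w$. Near the origin we obtain
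$$C_j=\{t>R_j(x,w)\},\qquad R_j(x,w)=Q_{\lambda^j(x)}(w)+O(|w|^3),$$
with $R_j$ and $\lambda^j$ real analytic and $\lambda^j$ simple. These changes preserve the conclusions of Proposition \ref{fibre}. Moving the origin slightly along the real axis, we arrange that each $\lambda^i_a-\lambda^j_b$ vanishes identically or nowhere.

Let $C=\{t>R\}$ be one of these caps, and let $F\in A^2(C)$. The Taylor coefficients of $F$ in $w$ are holomorphic in $B^+$, and near the origin each is bounded by a power of $1/t$. Such functions have distributional boundary values on the real axis, and these boundary values determine them. For a test function $\chi(y)$ supported close to $0$ put
$$I_\tau^C(F,h)=\int_CF\bar h\,\chi(y)e^{-\tau t}\,dV .$$
The next lemma requires no boundary regularity of $F$.

\begin{lemma}\label{laplace}
Let $F\in A^2(C)$ vanish to order at least $a$ on $w=0$, and let $F_a$ be its homogeneous part of degree $a$ in $w$. If $h\in\mathcal P$ is homogeneous of degree $b$, then
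$$\lim_{\tau\to\infty}\tau^{d+1+(a+b)/2}I^C_\tau(F,h)=\int\chi(x)\,\big(F_a(x+i0,\cdot),h\big)\,dx .$$
\end{lemma}

\begin{proof}
Put $\nu=d+(a+b)/2$. For $|\alpha|=a$ we have $\int_{X(y)}w^\alpha\bar h=t^\nu M(x,\sqrt t)$ with $M$ smooth. By homogeneity, $\Gamma(\nu+1)M(x,0)=(w^\alpha,h)$. Integrating first in $w$, then in $x$, and last in $t$ proves the lemma for $F_a$ in place of $F$.

It remains to estimate the contribution of $F-F_a$. Cauchy's estimates give $\partial_w^\alpha F=O((t-R)^{-n-|\alpha|})$. Fix a small $\delta>0$, and near the origin put
$$\tilde F(y,w)=\int_{i\delta}^y\frac{(y-\eta)^{L-1}}{(L-1)!}F(\eta,w)\,d\eta ,$$
integrating first horizontally and then vertically. For large $L$, the $w$-derivatives of $\tilde F$ of order $a+1$ are bounded. The fibres are convex, so $\tilde F-\tilde F_a=O(|w|^{a+1})$. Also $F-F_a=\partial_y^L(\tilde F-\tilde F_a)$.

In the coordinates $(x,s,w)$ with $s=t-R$, the operator $\partial_y$ acts on holomorphic functions as $(1+iR_x)^{-1}\partial_x$. Integrate by parts $L$ times in $x$. All $x$-derivatives of $R$ are $O(|w|^2)$, so
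$$|I_\tau^C(F-F_a,h)|\leq \mathrm{const}\int_{s>0}|w|^{a+b+1}(1+\tau|w|^2)^Le^{-\tau(s+c|w|^2)}\,ds\,dV(w)$$
for some $c>0$. This is $O(\tau^{-\nu-3/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Fix $i,j$. Write $T=S^{ij}$, $T'=(S^*)^{ji}$, $\lambda=\lambda^i$ and $\lambda'=\lambda^j$.

\emph{Step 1: the leading term.} Expanding in $w$, write $T=\sum_kT_k(y)$, where $T_k(y)$ raises degrees by $k$ and has entries holomorphic in $B^+$. Every fibre lies between two balls about $0$ of radii comparable to $\sqrt t$. Since $\|S_y^{ij}\|\leq\|S\|$, each entry of $T_k$ is $O(t^{-k/2})$. For $k<0$ it tends to zero on the real axis, and so it vanishes. The same holds for $T'$.

By Proposition \ref{fibre},
\begin{equation}\label{adjoint}
I_\tau^{C_i}(Tg,h)=I_\tau^{C_j}(g,T'h),\qquad g,h\in\mathcal P .
\end{equation}
By Lemma \ref{laplace}, the boundary values of the lowest pair $(T_k,T'_k)$ that is not zero satisfy the hypothesis of Lemma \ref{homog}. Hence $T=T'=0$ if $\lambda\neq\lambda'$. From now on let $\lambda=\lambda'$. Then
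$$T_0=\sum c_\gamma(y)\gamma^*,\qquad T_0'=\sum c'_\gamma(y)\gamma^*,$$
where $c_\gamma,c'_\gamma$ are bounded holomorphic functions with conjugate boundary values. By reflection they extend across the real axis, and $\overline{c'_\gamma(y)}=c_\gamma(\bar y)$. Let $\mathcal G_0=\{\gamma:c_\gamma\not\equiv0\}$. Moving the origin again and shrinking $B$, we may assume for all pairs $i,j$ that $c_\gamma$ has no zeros when $\gamma\in\mathcal G_0$.

\emph{Step 2: induction.} We claim that for each $k\geq1$ there are germs of biholomorphisms $\Phi_\gamma(y,w)=(y,\gamma w+O(|w|^2))$ at the origin, $\gamma\in\mathcal G_0$, such that:
\begin{itemize}
\item[(a)] $\Phi_\gamma^{-1}(C_j)=\{t>R_\gamma(x,w)\}$, with $R_i-R_\gamma=O(|w|^{k+2})$;
\item[(b)] $A=T-\sum c_\gamma\Phi_\gamma^*$ and $A'=T'-\sum c'_\gamma(\Phi_\gamma^{-1})^*$ raise the order of vanishing on $w=0$ by at least $k$;
\item[(c)] if $k\geq3$, the $c_\gamma$ are constant.
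\end{itemize}
For $k=1$ take $\Phi_\gamma(y,w)=(y,\gamma w)$. Assume the claim for $k$. From \eqref{adjoint} and a change of variables,
\begin{multline*}
I^{C_i}_\tau(Ag,h)-I_\tau^{C_j}(g,A'h)\\
=\sum_{\mathcal G_0}\int\Phi_\gamma^*g\,\bar h\,\big(c_\gamma(\bar y)1_{\{t>R_\gamma\}}-c_\gamma(y)1_{\{t>R_i\}}\big)\chi e^{-\tau t}\,dV .
\end{multline*}
Let $g,h$ be homogeneous of degrees $a,b$. Multiply by $\tau^{d+1+(a+b+k)/2}$ and let $\tau\to\infty$. On the left use Lemma \ref{laplace}. On the right replace $(t,w)$ by $(t/\tau,w/\sqrt\tau)$, and use
$$c_\gamma(\bar y)-c_\gamma(y)=-2it\,\dot c_\gamma(x)+O(t^3),\qquad\int_Q^\infty te^{-t}dt=(Q+1)e^{-Q},$$
where the dot denotes $d/dx$. We find that the boundary values of the degree $k$ parts $A_k,A_k'$ satisfy the hypothesis of Lemma \ref{inhomog}. For $\gamma\notin\mathcal G_0$ we have $\pi_\gamma=0$, and for $\gamma\in\mathcal G_0$,
$$\pi_\gamma=\begin{cases}c_\gamma r_\gamma,&k\neq2,\\ c_\gamma r_\gamma-2i\dot c_\gamma(Q+1),&k=2,\end{cases}$$
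where $r_\gamma$ is the part of degree $k+2$ of $R_i-R_\gamma$. For $k=2$ the absence of a constant term gives $\dot c_\gamma=0$, which is (c). So $\pi_\gamma=c_\gamma r_\gamma$ in every case, and the lemma provides vector fields $U_\gamma(x,w)$. Extend them holomorphically in $y$. The formulas of the lemma then hold for $y\in B^+$ near $0$, with $c_\gamma'$ in place of $\bar c_\gamma$.

Replace $\Phi_\gamma$ by $\Phi_\gamma\circ\Psi_\gamma$, where $\Psi_\gamma(y,w)=(y,w+U_\gamma(y,w))$. Up to terms of higher order, this adds $L_{U_\gamma}\gamma^*$ to $\Phi_\gamma^*$, adds $-\gamma^*L_{U_\gamma}$ to $(\Phi_\gamma^{-1})^*$, and adds $2\re(U_\gamma Q)=r_\gamma$ to $R_\gamma$. So (a) and (b) hold for $k+1$.

\emph{Step 3: the expansion.} The linear map $(V_\gamma)\mapsto\sum L_{V_\gamma}\gamma^*$ is injective. So the coefficients of $c_\gamma U_\gamma$ are fixed linear combinations of entries of $A_k$, and by induction they extend holomorphically to all of $B^+$. As $k\to\infty$, the maps $\Phi_\gamma$ therefore converge to formal power series $\hat\Phi_\gamma$ in $w$ with coefficients holomorphic in $B^+$. On polynomials we have
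$$T=\sum_{\mathcal G_0}c_\gamma\hat\Phi_\gamma^*,\qquad T'=\sum_{\mathcal G_0}\bar c_\gamma(\hat\Phi_\gamma^{-1})^*,$$
with constant $c_\gamma$. For almost all $y$, each Taylor coefficient of either side is a continuous functional on the Bergman space of the fibre. So the identities extend to that space.

Now sum over $j$, and use Proposition \ref{fibre}(3) and continuity in $y$. This gives an expansion of $S$, of length at most $2^dq$, at every point $(y,0)\in C_i$. The formulas for $T'$ show that it is symmetric.
\end{proof}

\section{Commutants in corank one}

When the fibres are curves, the Riemann map replaces the algebra of Section 4, and no condition on the Hessian is needed. In this section $f=(f_1,\dots,f_m)$ has rank $m=n-1$. Let $\Sigma_f$ be the set of $p\in\partial\Omega$ at which $df$ has rank $m$ and $\ker df$ is tangent to $\partial\Omega$. Tangency is one complex equation, so the expected real dimension of $\Sigma_f$ is $2n-3$.

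\begin{assumption}\label{corank}
The domain $\Omega$ is strongly pseudoconvex with real analytic boundary, and $\dim\Sigma_f\leq2n-3$.
\end{assumption}

A \emph{local circle symmetry} of $f$ is a nontrivial continuous action of the circle, by biholomorphisms preserving $f$, on a component of $\Omega_B$ for some ball $B\subset\C^m$.

\begin{prop}\label{curves}
Suppose that Assumption \ref{corank} holds and $f$ has no local circle symmetry. Then all elements of $\V(f)$ have symmetric expansions, of bounded length.
\end{prop}

\begin{proof}
We use the stratification of subanalytic sets and maps and the \L ojasiewicz inequalities \cite{Ha,BM}.

\emph{Step 1: the caps.} The compact subanalytic set $K=f(\Ob)$ is the closure of its interior, and $\dim\partial K=2m-1$. The critical values of $f$ on $\Ob$ form a compact subanalytic set of dimension at most $2m-2$. Over the rest of $\partial K$, all points of $\Ob$ lie in $\Sigma_f$, and $\dim\Sigma_f\leq2m-1$. Hence there is a ball $B$ without critical values such that $\Gamma=B\cap\partial K$ is a real analytic hypersurface, $K$ occupies one side $B^+$ of it, and $f^{-1}(\Gamma)\cap\Ob$ consists of finitely many disjoint real analytic sections $w=h_j(y)$.

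Write $y=(y',y_m)$, with the $y_m$-lines transversal to $\Gamma$. Choose real analytic coordinates $(y',x,t)$ such that $B^+=\{t>0\}$ and $x+it$ is holomorphic in $y_m$. Extend $h_j$ holomorphically in $x+it$, and put $u=w-h_j(y)$. The caps take the form $C_j=\{t>R_j(y',x,u)\}$, where $R_j\geq0$ is real analytic and vanishes only for $u=0$. Thus
$$c|u|^{2L}\leq R_j\leq C|u|^2$$
for some integer $L$. By strong pseudoconvexity, $\partial_u\partial_{\bar u}R_j>0$ at $u=0$.

For fixed $(y',x)$, the point $u=0$ is an isolated critical point of $R_j$. Its distance to the other critical points is subanalytic in $(y',x)$, hence bounded below on some open set. So after moving and shrinking $B$, the fibres $X_j(y)$, $y\in B^+$, form a smooth family of smooth Jordan domains, and Proposition \ref{fibre} applies.

Let $\zeta_j(y,\cdot)$ be the Riemann map of $X_j(y)$ onto the unit disc with $\zeta_j=u/r_j+O(u^2)$, $r_j>0$. It is smooth in $(y,w)$. The distance from $u=0$ to $\partial X_j(y)$ is comparable to $\sqrt t$. By Koebe's theorem, so is $r_j$.

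\emph{Step 2: $S$ is diagonal.} Let $S\in\V(f)$, and let $b_{lk}(y)$ be the coefficient of $u^l$ in $S^{ij}_y(u^k)$. By Proposition \ref{fibre}(2), it is smooth in $y$ and holomorphic in $x+it$. Cauchy's estimate gives $|b_{lk}|\leq Ct^{k/(2L)-(l+1)/2}$. Hence $b_{lk}=0$ for $k>M=L(l+1)$. By density, for almost all $y$ the coefficient of $u^l$ in $S^{ij}_yg$ depends only on the $M$-jet of $g$ at $u=0$.

Expand $u^{k+1}/(k+1)$ in powers of $\zeta_j$, truncate after $\zeta_j^{M+1}$, and let $g$ be the $w$-derivative of the result. Then $g$ has the same $M$-jet as $u^k$. Each Taylor coefficient is bounded on the class of normalized univalent functions, so $\|g\|\leq Cr_j^{k+1}$. Using $g$ in place of $u^k$ improves the estimate to $|b_{lk}|\leq Ct^{(k-l)/2}$. Therefore $b_{lk}=0$ for all $k>l$.

So neither $S_y^{ij}$ nor its adjoint lowers the order of vanishing at $u=0$. The functions $e^j_k=\partial_w(\zeta_j^k)$, $k\geq1$, form an orthogonal basis. They vanish to order $k-1$, and $\|e_k^j\|^2=\pi k$. It follows that
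$$S_y^{ij}e_k^j=s_k(y)e_k^i,\qquad(S^*)_y^{ji}e^i_k=\overline{s_k(y)}\,e_k^j ,$$
where $s_k=b_{k-1,k-1}(r_i/r_j)^k$ is smooth.

\emph{Step 3: the coefficients.} Let $\bar D$ be any of the derivatives $\partial/\partial\bar y_\nu$ at fixed $w$. Write $\bar D\zeta_j=\sum_{l\geq-1}v_l^j(y)\zeta_j^{l+1}$. Then $\bar De_k^j=k\sum_lv_l^je^j_{k+l}$, where $e_0^j=0$. For a polynomial $g(w)=\sum g_k(y)e_k^j$, both $g$ and $S^{ij}g=\sum s_kg_ke^i_k$ are annihilated by $\bar D$. At a given $y$, any finite number of the $g_k$ can be prescribed. Comparing coefficients gives
\begin{equation}\label{recur}
\bar Ds_k=k(v_0^j-v_0^i)s_k,\qquad v^i_ls_k=v_l^js_{k+l}\quad(l\neq0;\ k,k+l\geq1).
\end{equation}
The same relations hold for $\bar s_k$, with $i$ and $j$ interchanged.

For a smooth unimodular function $\omega(y)$, define a fibre preserving map $\sigma_\omega:C_i\to C_j$ by $\zeta_j\circ\sigma_\omega=\omega\zeta_i$. Applying $\bar D$ to this equation shows that $\sigma_\omega$ is holomorphic if, for all $\nu$,
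\begin{equation}\label{holo}
\bar D\omega=(v_0^j-v_0^i)\omega,\qquad v_l^i=\omega^lv_l^j\quad(l\neq0).
\end{equation}
If all $v^i_l$ with $l\neq0$ vanished on a ball for all $\nu$, then the maps $\sigma_\omega$ with $j=i$ and constant $\omega$ would be a local circle symmetry. So there is a ball in $B^+$, independent of $S$, on which for each $i$ some $v_l^i$ with $l=l_i\neq0$ has no zeros. Shrink it so that for each pair $i,j$ either all $s_k$ vanish, or one of them has no zeros.

In the second case put $\mu=v_l^j/v_l^i$. By \eqref{recur} and its counterpart for $\bar s_k$, we have $s_k=\mu s_{k+l}$ and $s_{k+l}=\bar\mu s_k$. Hence $|\mu|=1$ and
$$s_k=\sum_{\omega^l=\bar\mu}c_\omega\omega^k,$$
with $\omega$ and $c_\omega$ smooth. Substitute this in \eqref{recur}. The sequences $\omega^k$ and $k\omega^k$ are linearly independent. So $\bar Dc_\omega=0$, and \eqref{holo} holds wherever $c_\omega\neq0$. In the same way $\bar D\bar c_\omega=0$, so $c_\omega$ is constant. Thus
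$$S_y^{ij}=\sum c_\omega\sigma_\omega^*,\qquad (S^*)_y^{ji}=\sum\bar c_\omega(\sigma_\omega^{-1})^*,$$
with holomorphic $\sigma_\omega$. By Proposition \ref{fibre}(3), $S$ has a symmetric expansion of length at most $q|l_1|$ at a point of $C_1$.
\end{proof}

\section{The commutant of $\{T_f,T_f^*\}$}

We can now prove our main result. Case (3) is the setting of \cite{Ti} and is known by \cite{HZ}. We include it because it comes out of the same argument.

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain, and let $f$ be a tuple, of any length, of functions holomorphic near $\Ob$. Suppose that one of the following holds.
\begin{itemize}
\item[(1)] $f$ satisfies Assumption \ref{simple}.
\item[(2)] Some $n-1$ components of $f$ form a tuple of rank $n-1$ which satisfies Assumption \ref{corank} and has no local circle symmetry.
\item[(3)] $f$ has rank $n$.
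\end{itemize}
Then $f$ has finitely many correspondences $W$, the operators $E_W$ form a basis of $\V(f)$, and $\V(f)$ is $*$-isomorphic to $\mathcal A(W_f)$. In case (1), if the simple value is attained at $q$ points, then
$$\dim\V(f)\leq\sum_W\deg W\leq2^{n-1}q .$$
\end{theorem}

\begin{proof}
If the components of $\tilde f$ are polynomials in $f$, then $\V(f)\subset\V(\tilde f)$. So cases (1) and (2) follow from Proposition \ref{global}, combined with Propositions \ref{local} and \ref{curves} respectively.

In case (3), let $\tilde f$ consist of $n$ components of rank $n$. Choose $y_0\in\tilde f(\Omega)$ outside the null set formed by $\tilde f(\partial\Omega)$ and the critical values. The fibres of the caps are points. So $S_y^{ij}$ is a scalar, and both it and its conjugate are holomorphic in $y$. It is therefore constant, and Proposition \ref{global} applies again.
\end{proof}

The bound is attained by $f=\sum a_jz_j^2$ on $\Ball_n$, where $a_1>\dots>a_n>0$. The value $a_1$ is taken only at $(\pm1,0,\dots,0)$. It is simple, the entries of $\lambda$ being the ratios $a_j/a_1$, $j\geq2$. So $\V(f)$ is spanned by the $2^n$ changes of signs.

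Next we show that case (1) is the typical one.

\begin{prop}\label{generic}
Let $\partial\Omega$ be real analytic. In the space of functions holomorphic near $\Ob$, with the norm of $C^2(\Ob)$, the functions having a simple value contain an open dense set.
\end{prop}

\begin{proof}
Let $\mathcal U$ be the set of $\varphi$ such that, for some $p\in\Ob$ and $c>0$,
$$\re\varphi(z)\leq\re\varphi(p)-c|z-p|^2\quad\text{on }\Ob .$$
Then $p\in\partial\Omega$. By Hopf's lemma $d\re\varphi=\kappa\,d\rho$ at $p$, with $\kappa>0$. The Hessian of $\rho-\re\varphi/\kappa$ is positive on $T_p\partial\Omega$. A unique maximum with these properties persists under $C^2$-small perturbations, so $\mathcal U$ is open.

By Takagi's factorization, on the level set through $p$ we have $\rho=Q_\lambda+O(|w|^3)$ with $0\leq\lambda_1\leq\dots\leq\lambda_d<1$, and $\lambda$ depends continuously on $\varphi$. Adding to $\varphi$ a small quadratic form in $z-p$ makes an arbitrary small change in the holomorphic part of this Hessian. So $\lambda$ is simple on an open dense subset of $\mathcal U$, and there $\varphi(p)$ is a simple value.

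It remains to show that $\mathcal U$ is dense. Given $\varphi$, the function $F(\ell)=\max_{\Ob}\re(\varphi+\ell\cdot z)$ is convex on $\C^n$. By Alexandrov's theorem it has a second order Taylor expansion at almost every $\ell$. Take such an $\ell$, and let $p$ be a point where the maximum is attained. For $z\in\Ob$ and small $\eta$,
$$\re\big(\varphi(z)+(\ell+\eta)\cdot z\big)\leq F(\ell+\eta)\leq F(\ell)+\re(\eta\cdot p)+C|\eta|^2 .$$
Taking $\eta=\epsilon\,\overline{(z-p)}$ with $\epsilon$ small shows that $\varphi+\ell\cdot z\in\mathcal U$.
\end{proof}

We turn to the ball. Let $G_f=\{\gamma\in\operatorname{Aut}\Ball_n:f\circ\gamma=f\}$. We use two extension theorems, valid for $n\geq2$. By Alexander \cite{Al}, a nonconstant holomorphic map which is defined near a point of the sphere and maps the sphere into itself extends to an automorphism of $\Ball_n$. By Rudin \cite{Ru}, so does a biholomorphism between subdomains of $\Ball_n$ which carries a sequence tending to $\alpha\in\partial\Ball_n$ to a sequence tending to $\beta\in\partial\Ball_n$, provided the subdomains coincide with $\Ball_n$ near $\alpha$ and $\beta$ respectively. The following lemma is known, and we give a short proof.

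\begin{lemma}\label{ballcorr}
Every correspondence on $\Ball_n$ is the graph of an automorphism. Hence $\V(f)\cong\C[G_f]$ whenever $\V(f)$ is geometric.
\end{lemma}

\begin{proof}
Composing $W$ with an automorphism, we may assume that $W^t$ is unbranched over $0$, with branches $\sigma$. The Bergman kernels satisfy $E_WK_\zeta=\sum\overline{J_\sigma(\zeta)}K_{\sigma(\zeta)}$ for $\zeta$ near $0$. Differentiating in $\bar\zeta$ at $0$ shows that $E_W$ maps polynomials to rational functions. By \eqref{charpoly}, the branches of $W$ are algebraic. So a branch extends across a generic point of the sphere, and by properness it maps the sphere into itself. Alexander's theorem finishes the proof.
\end{proof}

\begin{theorem}\label{ball}
Let $f$ be a tuple of rational functions without poles on $\overline{\Ball}_n$, of rank at least $n-1$. If $G_f$ is finite, then the operators $\gamma^*$, $\gamma\in G_f$, form a basis of $\V(f)$, and $\V(f)\cong\C[G_f]$. Otherwise $\V(f)$ is infinite dimensional. In particular, $T_f$ is irreducible if and only if $G_f$ is trivial.
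\end{theorem}

\begin{proof}
The operators $\gamma^*$ are linearly independent elements of $\V(f)$. So let $G_f$ be finite. By Lemma \ref{ballcorr} it suffices to show that Theorem \ref{main} applies, and we may assume that the rank is $n-1$. Choose $n-1$ components of rank $n-1$. At generic points their differential has the same kernel as $df$, so a one-parameter group preserving them preserves $f$. It is therefore enough to prove the following for $m=n-1$: if $f$ has a local circle symmetry, or if $\dim\Sigma_f\geq2n-2$, then $G_f$ contains a nontrivial one-parameter group.

Let the circle act on a component $C$ of $\Omega_B$. A fibre of $f$ in $C$ has positive dimension, so it contains a sequence leaving all compact subsets of $C$. This sequence and its image under an element of the circle accumulate only at points of the sphere lying over $B$. Near such points $C$ coincides with $\Ball_n$. By Rudin's theorem the action extends to $\Ball_n$.

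Now let $\dim\Sigma_f\geq2n-2$. The fibres of $f$ define a foliation of $\mathbb P^n$ by curves. It is given by a homogeneous polynomial vector field $Z$ on $\C^{n+1}$, of some degree $k$, whose singular set $\{Z(v)\wedge v=0\}$ has codimension at least two. Let $[\cdot,\cdot]$ be the Hermitian form of signature $(n,1)$ whose null lines form the sphere. Then $[Z(v),v]=0$ on $\Sigma_f$.

The sphere is the diagonal of the flag manifold
$$\mathbb F=\{(v,u)\in\mathbb P^n\times\overline{\mathbb P^n}:[v,u]=0\},\qquad\dim_\C\mathbb F=2n-1,$$
and it is totally real there. Consider the divisors $D=\{[Z(v),u]=0\}$ and $D'=\{[v,Z(u)]=0\}$ in $\mathbb F$. Over nonsingular $v$, the divisor $D$ is a reduced $\mathbb P^{n-2}$-bundle. Its part over the singular set has dimension at most $2n-3$. So $D$ is reduced and irreducible, and the same is true of $D'$. Their intersection contains $\Sigma_f$, hence a totally real manifold of dimension $2n-2$. Thus $D=D'$.

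On a line in $\mathbb F$ along which $v$ is constant, $D$ has degree $1$ and $D'$ has degree $k$. So $Z$ is a linear map, which we may take nonzero with trace zero. The equations of $D$ and $D'$ are proportional on $\mathbb F$. This means that $Z-cZ^\dagger$ is a scalar for some $c\neq0$, where $Z^\dagger$ is the adjoint for $[\cdot,\cdot]$. Taking traces gives $Z=cZ^\dagger$, and then $|c|=1$. So a nonzero multiple of $Z$ lies in $\mathfrak{su}(n,1)$, and its flow preserves $f$.
\end{proof}

Finally, we show that finiteness of the set of correspondences cannot replace the hypotheses of Theorem \ref{main}, and that the rank condition cannot be omitted from Theorem \ref{ball}. The first example uses biquadratic curves of the kind introduced by McMillan \cite{Mc}. The second uses the algebra generated by a Clifford system, known from the work of Radeschi and Mendes on inhomogeneous foliations of spheres \cite{Ra,MR}.

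\begin{theorem}\label{examples}
In each of the following settings there is a single function with finitely many correspondences, whose number is less than $\dim\V(f)$:
\begin{itemize}
\item[(1)] a coordinate function on a strongly pseudoconvex domain in $\C^2$ with real analytic boundary;
\item[(2)] a polynomial on $\Ball_{16}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Fix $0<c<1$, and put
$$\theta(w)=\frac{|w^2-1|^2-c}{2|w|^2}.$$
Let $\Gamma$ be the oval of $\{\theta=0\}$ surrounding $w=1$. Since $d\theta\neq0$ on $\Gamma$, the function $\theta^2$ is strictly subharmonic near $\Gamma$. For small $\epsilon$,
$$\Omega=\{(y,w):|y|^2+\theta(w)^2<\epsilon^2,\ w\text{ near }\Gamma\}$$
is strongly pseudoconvex with real analytic boundary. Let $f=y$. The fibres are the annuli $X_s=\{|\theta|<s\}$.

On the curve $\theta=s$ we have
$$\bar w=\frac{sw+\sqrt{s^2w^2+(w^2-1)(w^2-1+c)}}{w^2-1}.$$
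For $s=0$ the square root equals $(w^2-1)\bar w\neq0$ on $\Gamma$. So for small $s$ it is holomorphic in a fixed neighbourhood of $\Gamma$, and it is even in $s$. By Stokes' theorem, for $g\in A^2(X_s)$,
$$\int_{X_s}g\,dA=\frac si\oint_\Gamma\frac{g(w)\,w\,dw}{w^2-1}.$$
Thus $X_s$ has area $\pi s$, and the average of $g\in A^2(\Omega)$ over the fibres is the holomorphic function
$$Pg(y)=\frac1{\pi i}\oint_\Gamma\frac{g(y,w)\,w\,dw}{w^2-1}.$$
So $P$ is a nonzero orthogonal projection in $\V(f)$. It annihilates all polynomial multiples of $w^2-1$. By Lemma \ref{indep}, it is not a linear combination of operators $E_W$.

Let $W$ be a correspondence of $f$, with points $((y,w),(y,w'))$. For fixed $w\in\Gamma$, the maximum of $\theta(w')^2$ over the fibre of $W$ is a subharmonic function of $y$, $|y|<\epsilon$. It is at most $\epsilon^2-|y|^2$, so it vanishes. The values $w'$ therefore stay on $\Gamma$, and by the open mapping theorem they do not depend on $y$. By the identity theorem, the symmetric functions of the values $w'$ are independent of $y$ on all of $\Omega$. It follows that $|\theta(w')|\leq|\theta(w)|$ on $W$, and equality holds by symmetry.

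So the branches of $W$ preserve $\theta$ up to sign. Hence they preserve the absolute value of the conformal invariant $\Delta\theta/|\nabla\theta|^2$. With $w^2=\sqrt{1-c}\,e^{\xi+i\eta}$ we have $\theta=\sqrt{1-c}\cosh\xi-\cos\eta$, and on $\Gamma$ the invariant equals $2\cos\eta/c>0$. It takes each value at most four times on $\Gamma$. So $f$ has at most four correspondences.

(2) Let $P_1,\dots,P_9$ be anticommuting real symmetric involutions of $\mathbb R^{16}$. Such matrices exist, and they generate the full matrix algebra. Put $P_0=I$ and $q_a(z)=z^TP_az$. For a polynomial $F$ in ten variables,
$$q_a(\partial)F(q)=2\sum_b\operatorname{tr}(P_aP_b)F_b(q)+2\sum_{b,c}F_{bc}(q)\,z^T(P_bP_aP_c+P_cP_aP_b)z ,$$
where the subscripts on $F$ denote derivatives. The matrices $P_bP_aP_c+P_cP_aP_b$ lie in the span of $P_0,\dots,P_9$. So the graded algebra $\C[q_0,\dots,q_9]$ is stable under every $q_a(\partial)$. On homogeneous polynomials of a given degree, $T_{q_a}^*$ is a constant multiple of $q_a(\partial)$. Hence the closure $\mathcal M$ of this algebra in $A^2(\Ball_{16})$ reduces $T_f$ for
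$$f=\sum_{a=0}^9q_a^{2a+1}.$$

An element $\gamma\in G_f$ is a projective transformation preserving the polar set of $f$, the hyperplane at infinity. So $\gamma$ is affine, hence unitary, and it preserves each homogeneous term $q_a^{2a+1}$. The term with $a=0$ shows that $\gamma$ is real. Then $\gamma$ preserves each $q_a$ and commutes with each $P_a$. Thus $G_f=\{\pm I\}$, and by Lemma \ref{ballcorr} there are exactly two correspondences. The nontrivial reducing subspaces they produce are the even and the odd functions. The subspace $\mathcal M$ is neither, since its quadratic part has dimension $10$. Therefore $\dim\V(f)>2$.
\end{proof}

\end{document}
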